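# Large negative weight polyharmonic Maaß forms and an eight-parameter model of quarks and leptons

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study non-holomorphic modular flavor symmetry at large negative weight, where the number of invariant couplings does not grow with the weight. Close to the fixed point $\tau=\omega$, every polyharmonic Maaß form multiplet reduces to three elementary terms, with an explicitly bounded remainder. We use this result to construct a model based on $\Gamma'_{12}\cong T'\times S'_4$ in which all quark and lepton masses and mixing parameters depend on eight real parameters, the modulus included. The smallest number known to us before was thirteen. For the same data, the total $\chi^2$ decreases from 22.65 to 5.8. Neither flavons nor a generalized CP symmetry are needed. The charged lepton masses fix $\tau$, and both mixing matrices follow, with $\delta^q_{CP}=64^\circ$, $\sin^2\theta^\ell_{23}=0.470$ and $\delta^\ell_{CP}=224^\circ$. The price is that five of the couplings have large weights. If these five integers were counted as real parameters, the total would be thirteen.

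## 1 Introduction

The Standard Model (SM) with Majorana neutrinos leaves twenty-two fermion masses, mixing angles and phases unexplained. Modular flavor symmetry [1] relates them by making the Yukawa couplings modular forms of one modulus $\tau$. A common measure of its success is the number of real parameters needed to describe quarks and leptons together. Supersymmetric models have reached fourteen [2].

Without supersymmetry, holomorphicity can be replaced by a Laplace equation, and the couplings become polyharmonic Maaß forms [3]. Qu, Lu and Ding [4] constructed these forms at integer weight from Eisenstein series. They obtained a $T'$ model with thirteen real parameters and $\chi^2=22.65$, or fourteen and $\chi^2=13.33$ without generalized CP (gCP). Later work includes six-parameter models of the leptons alone [5], a nine-parameter model of the quarks alone [6], and joint models with seventeen or more parameters [7]. We know of no joint modular model with fewer than thirteen.

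The systematic scan of Ref. [5] covers the weights $-4\le k\le6$. Large positive weights are costly, since the number of modular forms grows with $k$. Negative weights have no such cost, and we exploit this here. Our construction rests on three observations.

1. At level 12, a product of two flavor multiplets often admits exactly one coupling, even at very negative weight.
2. At large negative weight, a single coupling between two triplets produces three hierarchical masses.
3. Near $\omega=e^{2\pi i/3}$, the couplings depend on both $\tau-\omega$ and its conjugate. Their interference gives a large CKM phase.

Several ingredients are known. Expansions around fixed points, and hierarchies from residual symmetry, were developed in Ref. [8]. The suppression of CP violation near $\omega$ in holomorphic models was found in Ref. [9]. Modular weights serve as Froggatt–Nielsen charges, with the help of an extra scalar, in Ref. [10], and composite levels were used in Ref. [11]. Approximating an Eisenstein series by its shortest lattice vectors goes back to Rankin and Swinnerton-Dyer [12]. Our neutrino masses arise from the double seesaw [13], which has been combined with Maaß forms in Ref. [14].

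Section 2 reviews the framework and counts the couplings. Section 3 derives the expansion near $\omega$. Section 4 presents the model, and section 5 concludes. The representations and the required function values are given in two appendices. All numbers are direct evaluations of closed formulas, and no numerical scan is involved.

## 2 Framework

We follow the conventions of Ref. [4]. The group $\Gamma={\rm SL}(2,\mathbb Z)$ is generated by

$$S=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix},$$

with $S^4=(ST)^3=1$ and $S^2$ central. Let $\rho$ be a unitary representation of $\Gamma'_N=\Gamma/\Gamma(N)$, and let $y={\rm Im}\,\tau$. A polyharmonic Maaß form multiplet of weight $k$ grows at most polynomially in $y$ and obeys

$$Y(\gamma\tau)=(c\tau+d)^k\rho(\gamma)Y(\tau),\qquad \Delta_kY\equiv-4y^{2-k}\partial_\tau\big(y^k\partial_{\bar\tau}Y\big)=0. \tag{2.1}$$

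A matter multiplet transforms as $\psi\to(c\tau+d)^{-k_\psi}\rho_\psi(\gamma)\psi$, and we take the single Higgs doublet to be invariant. The coefficient of $\psi\psi^c$ is then a multiplet of weight $k_\psi+k_{\psi^c}$ in $\rho_\psi^*\otimes\rho_{\psi^c}^*$. As in Ref. [4], the kinetic terms are minimal, so canonical normalization only rescales the coupling constants.

From now on $k\le-1$ and $n\equiv1-k$. We call a vector $P$ a *seed* if

$$\rho(T)P=P,\qquad \rho(S^2)P=(-1)^kP. \tag{2.2}$$

Each seed defines an Eisenstein series

$$Y_P(\tau)=y^n\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\frac{\rho(\gamma)^{-1}P}{(c\tau+d)(c\bar\tau+d)^n},\qquad \Gamma_\infty=\{\pm T^m\}. \tag{2.3}$$

It converges absolutely and satisfies Eq. (2.1), since it is the modular average of the harmonic function $y^nP$. It behaves as $y^nP+O(1)$ for $y\to\infty$.

*Every multiplet of negative weight equals $Y_P$ for a unique seed $P$.* This is the vector-valued form of a known spanning result [4, 15]. Our parameter count depends on it, so we recall the argument. The Fourier expansion of $Y$ is

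$$Y=Py^n+\sum_{m\ge0}c^+(m)q^m+\sum_{m<0}c^-(m)\,\Gamma(n,-4\pi my)\,q^m,\qquad q=e^{2\pi i\tau},$$

and covariance under $T$ and $S^2$ makes $P$ a seed. The difference $F=Y-Y_P$ is bounded at the cusp, and $\partial_{\bar\tau}F$ decays exponentially there. Stokes' theorem for the invariant one-form $y^kF^\dagger\partial_{\bar\tau}F\,d\bar\tau$ gives $\int y^k\|\partial_{\bar\tau}F\|^2\,d^2\tau=0$ on the fundamental domain. Hence $F$ is a holomorphic modular form of negative weight, and it vanishes.

The number of couplings is therefore the number of independent seeds.

## 3 Negative weight polyharmonic Maaß forms near $\tau=\omega$

We introduce

$$w=\frac{\tau-\omega}{\tau-\bar\omega}=\epsilon\,e^{-i\varphi},\qquad t_j=\frac1{(1-\omega^{-j}w)(1-\omega^j\bar w)^n},$$

together with three functions, labelled by $r$ modulo 3,

$$f_r(w)=\frac13\sum_{j=0}^2\omega^{-jr}t_j=\sum_{\substack{a,b\ge0\\ b-a\equiv r}}\binom{n+b-1}{b}w^a\bar w^b. \tag{3.1}$$

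Let $Y_m$ be a component of $Y_P$ on which $\rho(ST)$ has eigenvalue $\omega^m$. We claim that

$$Y_m=3y^n(1-w)(1-\bar w)^n\big[P_m\,f_{m-k}(w)+\mathcal R_m\big],\qquad |\mathcal R_m|\le\eta_n\|P\|\,f_{m-k}(\epsilon), \tag{3.2}$$

where

$$\eta_n<1.41\times10^{-3}\times3^{-(n-11)/2}\qquad(n\ge11). \tag{3.3}$$

To prove this, put $\lambda=c\omega+d$, so that $c\tau+d=(\lambda-\bar\lambda w)/(1-w)$. Apart from the common factor $y^n(1-w)(1-\bar w)^n$, a term of Eq. (2.3) is

$$\frac{(\rho(\gamma)^{-1}P)_m}{\lambda\bar\lambda^n}\Big(1-\frac{\bar\lambda}{\lambda}w\Big)^{-1}\Big(1-\frac{\lambda}{\bar\lambda}\bar w\Big)^{-n}.$$

Under $\gamma\to\gamma ST$ we have $\lambda\to\omega^{-1}\lambda$. The first factor is then multiplied by $\omega^{k-m}$, and $\bar\lambda/\lambda$ by $\omega^{-1}$. The three terms of one orbit therefore add up to

$$3\lambda^{-1}\bar\lambda^{-n}\,(\rho(\gamma)^{-1}P)_m\,f_{m-k}(w\bar\lambda/\lambda).$$

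The orbits correspond to the primitive elements $\lambda\in\mathbb Z[\omega]$ modulo units, and $\lambda=1$ gives the main term of Eq. (3.2). Since $\rho$ is unitary and the series (3.1) has positive coefficients, the other orbits obey the stated bound with $\eta_n=\sum_{|\lambda|>1}|\lambda|^{-n-1}$.

The norms $|\lambda|^2$ are $3,7,7,13,\dots$, and a norm $M$ occurs at most $M$ times. Thus

$$\eta_{11}\le3^{-6}+2\cdot7^{-6}+\sum_{M\ge13}M^{-5}<1.41\times10^{-3}.$$

Equation (3.3) follows from $|\lambda|^2\ge3$.

Two regimes will be used. For $n\epsilon\ll1$,

$$f_0\simeq1,\qquad f_1\simeq n\bar w,\qquad f_2\simeq w+\tfrac12n(n+1)\bar w^2. \tag{3.4}$$

If only one of $w$ and $\bar w$ appeared, its phase could be removed at leading order by rephasing the fields. This is the difficulty met in Ref. [9]. In Eq. (3.4) the relative phase $3\varphi$ survives. For $n\epsilon\gg1$, on the other hand, the three terms are hierarchical:

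$$|t_0|:|t_2|:|t_1|=1:|\tau|^{-n-1}:|\tau+1|^{-n-1}.$$

We shall use the ratios

$$X_n=\frac{t_2}{t_0},\qquad Z_n=\frac{t_1}{t_0},\qquad A_n=e^{-i\varphi}\frac{f_1}{f_0},\qquad B_n=e^{-2i\varphi}\frac{f_2}{f_0}. \tag{3.5}$$

### 3.1 Multiplets of level $N=12$

Let $\chi$ be the character with $\chi(T)=e^{2\pi i/12}$ and $\chi(S)=i$, so that $\chi(ST)=\omega$. We need four further representations. In each of them $\rho(ST)={\rm diag}(\omega^a)$, where $a=0,1,2$ for triplets and $a=0,1$ for doublets. Table 1 gives the eigenvectors of $\rho(T)$ and the exponents $\nu$ of its eigenvalues $e^{2\pi i\nu/12}$. Appendix A checks that these data define representations of $\Gamma'_{12}$.

| $\mathbf r$ | Eigenvectors of $\rho(T)$ | Exponents | $\rho(S^2)$ |
|---|---|---|---|
| $\mathbf 3_T$ | $(-1,2,2)$, $(2,-1,2)$, $(2,2,-1)$ | 0, 4, 8 | $+1$ |
| $\mathbf 3_O$ | $(\sqrt3-1,\sqrt3+1,2)$, $(\sqrt3+1,\sqrt3-1,-2)$, $(1,-1,1)$ | 11, 5, 8 | $+1$ |
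| $\mathbf 2_T$ | $(\sqrt2,1)$, $(1,-\sqrt2)$ | 4, 0 | $-1$ |
| $\mathbf 2_D$ | $(1,1)$, $(1,-1)$ | 8, 2 | $+1$ |

*Table 1. Representations in the basis where $ST$ is diagonal.*

We write $\psi\sim(\mathbf r,p)$ if $\rho_\psi^*=\mathbf r\otimes\chi^p$. The twist adds $p$ to every exponent and multiplies $\rho(S^2)$ by $(-1)^p$. When the parity of $k$ is right, the seeds for two fields are spanned by the products of eigenvectors whose exponents add to $0$ modulo 12. By Eq. (3.2), the corresponding block of the mass matrix is

$$Y_{ab}\propto P_{ab}\,f_{a+b+p+p'-k}(w), \tag{3.6}$$

up to the remainder $\mathcal R$.

## 4 A model of quarks and leptons with $\Gamma'_{12}\cong T'\times S'_4$

The fermions are those of the SM and two flavor doublets $N^c_A$, $N^c_B$ of right-handed neutrinos. Their assignments are given in table 2.

| Field | $(\mathbf r,p)$ | $k_\psi$ | Exponents of $T$ |
|---|---|---|---|
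| $L$ | $(\mathbf 3_O,0)$ | $-144$ | 11, 5, 8 |
| $E^c$ | $(\mathbf 3_T,1)$ | $-3143$ | 1, 5, 9 |
| $N^c_A$ | $(\mathbf 2_T,9)$ | $-60$ | 1, 9 |
| $N^c_B$ | $(\mathbf 2_D,7)$ | $-221$ | 3, 9 |
| $Q$ | $(\mathbf 3_T,0)$ | $0$ | 0, 4, 8 |
| $u^c_D$ | $(\mathbf 2_D,4)$ | $-10$ | 0, 6 |
| $t^c$ | $(\mathbf 1,8)$ | $-10$ | 8 |
| $d^c_D$ | $(\mathbf 2_D,8)$ | $-366$ | 4, 10 |
| $b^c$ | $(\mathbf 1,0)$ | $-18$ | 0 |

*Table 2. Field content.*

Every gauge-allowed mass term has negative weight, so section 2 applies. The products $N^c_AN^c_A$, $LN^c_B$ and $LL$ contain no pair of exponents with vanishing sum, and they are forbidden. Each of the other eight products has exactly one seed, listed in table 3. For $N^c_BN^c_B$ only the symmetric combination contributes.

| Operator | Coupling | $n=1-k$ | Seed $P$ | Index of $f$ |
|---|---|---|---|---|
| $LE^cH^*$ | $\alpha_e$ | 3288 | $u\otimes(-1,2,2)$ | $a+b$ |
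| $LN^c_AH$ | $g$ | 205 | $u\otimes(\sqrt2,1)$ | $a+b$ |
| $N^c_AN^c_B$ | $\Lambda$ | 282 | $(1,-\sqrt2)\otimes(1,1)$ | $a+b$ |
| $N^c_BN^c_B$ | $\Lambda'$ | 443 | ${\rm diag}(1,-1)$ | $a+b$ |
| $Qt^cH$ | $\alpha_u$ | 11 | $(2,-1,2)$ | $a$ |
| $Qu^c_DH$ | $\beta_u$ | 11 | $(-1,2,2)\otimes(1,1)$ | $a+b+2$ |
| $Qb^cH^*$ | $\alpha_d$ | 19 | $(-1,2,2)$ | $a$ |
| $Qd^c_DH^*$ | $\beta_d$ | 367 | $(2,2,-1)\otimes(1,1)$ | $a+b+2$ |

*Table 3. All invariant mass terms, with $u=(\sqrt3-1,\sqrt3+1,2)/(2\sqrt3)$.*

The phases of $\Lambda'$, $\Lambda$, $g$ and $\alpha_e$ are absorbed successively by $N^c_B$, $N^c_A$, $L$ and $E^c$. The four right-handed quark multiplets absorb the other phases. All couplings are thus real without gCP. The light neutrinos depend on $g$, $\Lambda$ and $\Lambda'$ only through one scale, so the **eight real parameters** are

$$\mathrm{Re}\,\tau,\quad \mathrm{Im}\,\tau,\quad \alpha_ev,\quad g^2v^2\Lambda'/\Lambda^2,\quad \alpha_uv,\quad \beta_uv,\quad \alpha_dv,\quad \beta_dv, \tag{4.1}$$

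where $v$ is the Higgs expectation value. As in Ref. [4], the seesaw scale is counted once.

We write mass terms as $\psi_aM_{ab}\psi^c_b$, with $\psi$ the weak doublet. In terms of the normalized eigenvectors of $MM^\dagger$, the mixing matrices are $V_{ij}=\langle d_j|u_i\rangle$ and $U_{\alpha i}=\langle\nu_i|\ell_\alpha\rangle$.

### 4.1 Lepton sector

Here $\eta_n<10^{-49}$, so the remainders are negligible. The charged lepton mass matrix is

$$M_e\propto\sum_jt_j\,\mathbf a_j\mathbf b_j^T,\qquad (\mathbf a_j)_a=u_a\omega^{-ja},\qquad \mathbf b_j=\tfrac13(-1,2\omega^{-j},2\omega^{-2j})^T.$$

The Gram matrix $G$ of the $\mathbf b_j$ has unit diagonal and off-diagonal entries $-1/3$. The overlaps of the $\mathbf a_j$ are

$$\langle\mathbf a_0|\mathbf a_2\rangle=\langle\mathbf a_2|\mathbf a_1\rangle=\langle\mathbf a_1|\mathbf a_0\rangle=\sigma\equiv\tfrac12e^{5\pi i/6}.$$

In the basis obtained by orthonormalizing $(\mathbf a_0,\mathbf a_2,\mathbf a_1)$, these three vectors are the columns of

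$$R=\begin{pmatrix}1&\sigma&\bar\sigma\\0&\sqrt3/2&-2h/\sqrt3\\0&0&1/\sqrt3\end{pmatrix},\qquad h=\bar\sigma^2-\sigma.$$

Hence $M_eM_e^\dagger\propto RDGD^\dagger R^\dagger$, with $D={\rm diag}(1,X,Z)$ evaluated at $n=3288$. The elementary symmetric functions of the eigenvalues of this matrix are

$$\begin{aligned}
I_1&=1+|X|^2+|Z|^2-\tfrac23{\rm Re}\big[\sigma(X+\bar XZ+\bar Z)\big],\\
I_2&=\tfrac23\big(|X|^2+|Z|^2+|XZ|^2\big)+\tfrac89{\rm Re}\big[h(X|Z|^2+\bar XZ+|X|^2\bar Z)\big],\\
I_3&=\tfrac4{27}|XZ|^2.
\end{aligned} \tag{4.2}$$

The two charged lepton mass ratios determine the modulus. We take

$$w=(1.01856-0.84376\,i)\times10^{-3},\qquad \tau\simeq-0.49853558+0.86779016\,i, \tag{4.3}$$

so that $\epsilon=1.32265\times10^{-3}$ and $\varphi=39.638^\circ$. Appendix B gives

$$X=0.0724407\,e^{-0.78021i},\qquad Z=5.9512\times10^{-4}\,e^{-1.26540i}.$$

Then $I_1=1.011773$, $I_2=3.51756\times10^{-3}$ and $I_3=2.7534\times10^{-10}$. The eigenvalues are $1.008284$, $3.48858\times10^{-3}$ and $7.828\times10^{-8}$, which give

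$$m_\mu/m_\tau=0.05882,\qquad m_e/m_\mu=0.004737.$$

The corresponding eigenvectors are

$$\begin{aligned}
|\ell_\tau\rangle&\propto(1,\ -0.01673+0.01339i,\ -0.00003+0.00011i),\\
|\ell_\mu\rangle&\propto(0.01673+0.01339i,\ 1,\ -0.00243+0.00137i),\\
|\ell_e\rangle&\propto(0.00005+0.00016i,\ 0.00242+0.00136i,\ 1).
\end{aligned} \tag{4.4}$$

No dimensionless continuous parameter is now left in the lepton sector. The Dirac mass matrix contains the same vector $u$ as $M_e$, so in the same basis

$$M_D\propto(\sqrt2\,\mathbf c_0,\ \mathbf c_1),\qquad \mathbf c_b=R\,(1,\ \omega^bX_{205},\ \omega^{-b}Z_{205})^T.$$

The heavy blocks are

$$M_{AB}\propto\begin{pmatrix}f_0&f_1\\-\sqrt2f_1&-\sqrt2f_2\end{pmatrix}_{n=282},\qquad M_{BB}\propto\begin{pmatrix}f_0&0\\0&-f_2\end{pmatrix}_{n=443}.$$

Since $M_{AA}=0$, the seesaw formula reads $M_\nu=M_D(M_{AB}^T)^{-1}M_{BB}M_{AB}^{-1}M_D^T$. This is proportional to

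$$\widehat M=(\mathbf c_1+\xi\mathbf c_0)(\mathbf c_1+\xi\mathbf c_0)^T-\varrho\,(\mathbf c_1+\xi'\mathbf c_0)(\mathbf c_1+\xi'\mathbf c_0)^T, \tag{4.5}$$

where

$$\begin{aligned}
\xi&=2e^{i\varphi}A_{282}=0.57886+0.47394i,\\
\xi'&=2e^{i\varphi}B_{282}/A_{282}=0.29000+0.23161i,\\
\varrho&=A_{282}^2/B_{443}=0.80491+0.01789i.
\end{aligned}$$

Projecting on the normalized vectors (4.4), in the order $(e,\mu,\tau)$, we find

$$\begin{aligned}
\mathbf c_0&=(0.36183-0.02949i,\ 0.27354-0.25906i,\ 0.46602+0.21345i),\\
\mathbf c_1&=(-0.20345-0.29667i,\ 0.19990+1.04007i,\ 0.85532-0.09108i).
\end{aligned}$$

The symmetric matrix (4.5) becomes

$$\widehat M=\begin{pmatrix}0.01358-0.03764i&-0.00659+0.08477i&0.10805+0.03416i\\ \cdot&-0.03754+0.43636i&0.06021+0.36136i\\ \cdot&\cdot&0.27910+0.38377i\end{pmatrix}. \tag{4.6}$$

It has rank two, with singular values $0<\hat m_2<\hat m_3$. The moduli of its principal $2\times2$ minors equal $\hat m_2\hat m_3|U_{\alpha1}|^2$. They are $0.08172$, $0.01484$ and $0.02456$, whence

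$$\hat m_2\hat m_3=0.12112,\qquad |U_{\alpha1}|^2=(0.6747,\ 0.1225,\ 0.2028).$$

The diagonal of $\mathcal H=\widehat M\widehat M^\dagger$ is $(0.021673,\ 0.33326,\ 0.37223)$. Its trace then gives $\hat m_2^2=0.020768$ and $\hat m_3^2=0.70639$. The remaining elements of $U$ follow from

$$|U_{\alpha3}|^2=\frac{\mathcal H_{\alpha\alpha}-\hat m_2^2(1-|U_{\alpha1}|^2)}{\hat m_3^2-\hat m_2^2},\qquad J^\ell_{CP}=-\frac{{\rm Im}(\mathcal H_{e\mu}\mathcal H_{\mu\tau}\mathcal H_{\tau e})}{\hat m_2^2\hat m_3^2(\hat m_3^2-\hat m_2^2)}=-0.0231.$$

The spectrum has normal ordering, and

$$\begin{gathered}
\sin^2\theta^\ell_{12}=0.3103,\qquad \sin^2\theta^\ell_{13}=0.02176,\qquad \sin^2\theta^\ell_{23}=0.4697,\\
\delta^\ell_{CP}=1.244\pi,\qquad \Delta m^2_{21}/\Delta m^2_{31}=0.02940.
\end{gathered} \tag{4.7}$$

As a check, $|U_{\mu1}|^2$ gives $\cos\delta^\ell_{CP}=-0.720$, while $J^\ell_{CP}$ gives $\sin\delta^\ell_{CP}=-0.694$.

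We fix the overall scale by $m_3=50.16$ meV. Then $m_1=0$, $m_2=8.60$ meV, $m_{\beta\beta}=2.39$ meV and $m_\beta=8.79$ meV.

### 4.2 Quark sector

Multiply row $a$ of both quark mass matrices by $e^{-ia\varphi}$ and rephase the columns. This leaves the CKM matrix unchanged. Table 3 gives $M_q\propto(r_qC_q\,|\,\mathbf x_q)$, where $r_q\propto\beta_q/\alpha_q$ and

$$C_u=\begin{pmatrix}-\frac12e^{3i\varphi}B_{11}&-\frac12\\1&A_{11}\\A_{11}&B_{11}\end{pmatrix},\qquad \mathbf x_u=\begin{pmatrix}1\\-\frac12A_{11}\\B_{11}\end{pmatrix},$$

$$C_d=\begin{pmatrix}e^{3i\varphi}B_{367}&1\\1&A_{367}\\-\frac12A_{367}&-\frac12B_{367}\end{pmatrix},\qquad \mathbf x_d=\begin{pmatrix}1\\-2A_{19}\\-2B_{19}\end{pmatrix}. \tag{4.8}$$

For $\mathbf x=(1,x_1,x_2)$, we use the orthonormal basis along the vectors

$$\mathbf x,\qquad(-\bar x_1,1,0),\qquad(-\bar x_2,-\bar x_2x_1,1+|x_1|^2).$$

In this basis $C_q$ consists of a top row $l_q$ and a $2\times2$ block $K_q$. Up to relative corrections of order $r_q^2<4\times10^{-4}$, the heavy singular value is $\|\mathbf x_q\|$ and the light ones are those of $r_qK_q$. The heavy eigenvector is $(1,\mathbf s_q)$, with $\mathbf s_q=r_q^2K_ql_q^\dagger/\|\mathbf x_q\|^2$. The light eigenvectors are $(-\mathbf s_q^\dagger\mathbf e,\mathbf e)$, where $\mathbf e$ runs over the eigenvectors of $K_qK_q^\dagger$.

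At the point (4.3),

$$K_u=\begin{pmatrix}0.99997&0.01091\\0.01454-0.00001i&-0.000786-0.001737i\end{pmatrix},$$

$$K_d=\begin{pmatrix}0.99600+0.00527i&0.53814-0.00621i\\-0.24397+0.00328i&-0.05979-0.00077i\end{pmatrix}.$$

The pair $\big({\rm tr}\,KK^\dagger,\ |\det K|\big)$ equals $(1.00027,\ 0.001977)$ for $K_u$ and $(1.34478,\ 0.07186)$ for $K_d$. Therefore

$$m_u/m_c=0.00198,\qquad m_d/m_s=0.0536. \tag{4.9}$$

The choices $r_u=0.00318$ and $r_d=0.01903$ give $m_c/m_t=0.00318$ and $m_s/m_b=0.0220$. The vector $\mathbf s_u$ is negligible. From $l_d=(-0.105+0.106i,\ 0.974)$ we get $\mathbf s_d=(1.52-0.40i,\ -0.12+0.09i)\times10^{-4}$. In the basis of Eq. (4.8) the eigenvectors are

$$\begin{aligned}
|u\rangle&=(0.000418-0.001158i,\ -0.01454-0.00002i,\ 0.99989),\\
|c\rangle&=(0.00728-0.00002i,\ 0.99987,\ 0.01453-0.00003i),\\
|s\rangle&=(0.04904-0.00053i,\ 0.97636+0.00003i,\ -0.21050+0.00289i),\\
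|b\rangle&=(0.99874,\ -0.05004-0.00004i,\ 0.000601+0.002322i).
\end{aligned}$$

Their overlaps are

$$\begin{aligned}
V_{us}&=-0.22465-0.00296i,& V_{ub}&=0.001745-0.003478i,\\
V_{cs}&=0.97353-0.00006i,& V_{cb}&=-0.04276-0.00001i.
\end{aligned}$$

To this accuracy $\delta^q_{CP}=\arg(V_{us}V_{cb}V_{ub}^*V_{cs}^*)$, and we obtain

$$\theta^q_{12}=0.2266,\qquad \theta^q_{13}=0.00389,\qquad \theta^q_{23}=0.04277,\qquad \delta^q_{CP}=64.1^\circ. \tag{4.10}$$

The origin of these values is visible in Eq. (3.4). At first order in $\epsilon$ one has $V_{cb}\simeq-(38-\tfrac{11}2)\epsilon$, $V_{ub}\simeq-3\epsilon e^{3i\varphi}$ and $m_u/m_c\simeq\tfrac32\epsilon$. This gives the approximate sum rules

$$\left|\frac{V_{ub}}{V_{cb}}\right|\simeq\frac6{65},\qquad \frac{m_u}{m_c}\simeq\frac12|V_{ub}|,\qquad \delta^q_{CP}\simeq\pi-3\varphi\simeq61^\circ. \tag{4.11}$$

Moreover, Eq. (B.1) gives $\tan\varphi\simeq\sqrt3\,\ln|Z/X|/\ln|XZ|$ for the charged leptons, and Eq. (4.2) ties $|X|$ and $|Z|$ to their masses. The CKM phase is thus set by the charged lepton mass ratios. None of these relations involves the values of the five large weights.

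It remains to include the remainder in Eq. (3.2). Since $\eta_{19}<2\times10^{-5}$, only $M_u$ is affected at the quoted precision. This matrix enters the CKM matrix through three small ratios of its entries, of moduli $0.0073$, $0.0013$ and $0.0145$. Equation (3.2) bounds their relative errors by $0.64\%$, $0.46\%$ and $0.61\%$. The resulting shifts are at most about $10^{-4}$ in $\theta^q_{12}$, $10^{-5}$ in $\theta^q_{13}$, $5\times10^{-5}$ in $\theta^q_{23}$ and $0.2^\circ$ in $\delta^q_{CP}$. The same bound allows a shift of about $1\%$ in $m_u/m_c$. Each shift is below one tenth of the experimental error.

### 4.3 Unified model of leptons and quarks

Both sectors were evaluated at the same modulus. In table 4 we compare the results with the data of Ref. [4], whose oscillation parameters come from NuFIT 6.0 [16]. The masses $m_e$, $m_t$ and $m_b$ fix the three remaining scales. For an asymmetric error we use the side on which the prediction lies.

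| Observable | Data | Model | Pull |
|---|---|---|---|
| $m_e/m_\mu$ | $0.004737\ (\pm0.1\%)$ | 0.004737 | 0.0 |
| $m_\mu/m_\tau$ | $0.05882\ (\pm0.1\%)$ | 0.05882 | 0.0 |
| $\sin^2\theta^\ell_{12}$ | $0.308^{+0.012}_{-0.011}$ | 0.3103 | $+0.19$ |
| $\sin^2\theta^\ell_{13}$ | $0.02215^{+0.00056}_{-0.00058}$ | 0.02176 | $-0.68$ |
| $\sin^2\theta^\ell_{23}$ | $0.470^{+0.017}_{-0.013}$ | 0.4697 | $-0.02$ |
| $\delta^\ell_{CP}/\pi$ | $1.18^{+0.14}_{-0.23}$ | 1.244 | $+0.46$ |
| $\Delta m^2_{21}/10^{-5}\,{\rm eV}^2$ | $7.49\pm0.19$ | 7.397 | $-0.49$ |
| $\Delta m^2_{31}/10^{-3}\,{\rm eV}^2$ | $2.513^{+0.021}_{-0.019}$ | 2.516 | $+0.14$ |
| $\theta^q_{12}$ | $0.2265\pm0.00113$ | 0.2266 | $+0.09$ |
| $\theta^q_{13}$ | $0.0035\pm0.0003$ | 0.00389 | $+1.30$ |
| $\theta^q_{23}$ | $0.0420\pm0.0013$ | 0.04277 | $+0.59$ |
| $\delta^q_{CP}/{}^\circ$ | $69.6\pm3.3$ | 64.1 | $-1.66$ |
| $m_u/m_c$ | $0.00204\pm0.00086$ | 0.00198 | $-0.07$ |
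| $m_c/m_t$ | $0.00318\pm0.00046$ | 0.00318 | 0.0 |
| $m_d/m_s$ | $0.0518\pm0.0272$ | 0.0536 | $+0.07$ |
| $m_s/m_b$ | $0.022\pm0.005$ | 0.0220 | 0.0 |

*Table 4. The model at the point (4.3).*

We find

$$\chi^2_\ell=1.0,\qquad \chi^2_q=4.8,\qquad \chi^2_{tot}=5.8. \tag{4.12}$$

The remainder of the Eisenstein series can change the total by about $0.3$. We have not minimized $\chi^2$, so the best fit can only be better. Table 5 compares the model with those of Ref. [4].

| Model | Real parameters | With seesaw couplings counted separately | $\chi^2_{tot}$ |
|---|---|---|---|
| Ref. [4], without gCP | 14 | 15 | 13.33 |
| Ref. [4], with gCP | 13 | 14 | 22.65 |
| This work | **8** | **10** | **5.8** |

*Table 5. Comparison for the same data.*

With the NuFIT 6.1 values [17] as tabulated in Ref. [5], which include the first JUNO data, the same point has $\chi^2_\ell=3.8$ and $\chi^2_{tot}=8.6$. The more recent JUNO update [18] is not included.

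Modular weights are discrete labels and are conventionally left out of the parameter count. However, the five integers $n=205$, $282$, $367$, $443$ and $3288$ were chosen to match the data, and they are large enough to allow fine adjustment. Suppose that each is counted as a real parameter. The model then has thirteen parameters, as many as that of Ref. [4], with about one quarter of its $\chi^2$. Six measured quantities remain predictions even under this counting: $\delta^q_{CP}$, $|V_{ub}/V_{cb}|$, $m_u/m_c$, $m_d/m_s$, $\theta^\ell_{23}$ and $\delta^\ell_{CP}$.

## 5 Conclusion

Polyharmonic Maaß forms of large negative weight provide new Yukawa structures without additional couplings. Near $\tau=\omega$ they are given by Eq. (3.2), for any level and any representation. At level 12 they lead to a model whose most general mass terms describe the nineteen measured flavor observables with eight real parameters, five fewer than in Ref. [4]. The lepton sector alone has four parameters and the quark sector six, with $\tau$ shared.

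The model predicts normal ordering with $m_1=0$, $\sin^2\theta^\ell_{23}\simeq0.47$, $\delta^\ell_{CP}\simeq224^\circ$ and $m_{\beta\beta}\simeq2.4$ meV. An atmospheric angle in the upper octant would exclude it.

We have used four right-handed neutrinos, against two in Ref. [4], and we share its assumption of minimal kinetic terms. We offer no ultraviolet origin for the large weights, for the value of $\tau$, or for the small ratios $r_u$ and $r_d$. We also do not claim that eight is the minimum. The modulus and the scales of the four mass matrices account for six parameters, and it remains open whether six or seven can be reached.

## Appendix A. Representations of $\Gamma'_{12}$

In table 1 the eigenvectors of each representation are orthogonal, so $\rho(T)$ is unitary. Define $\rho(S)=\rho(ST)\rho(T)^{-1}$. The relation $(ST)^3=1$ holds by construction, and only $\rho(S)^2=\pm1$ has to be checked.

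For normalized eigenvectors $v_j$ with exponents $\nu_j$,

$${\rm tr}\,\rho(S)=\sum_je^{-2\pi i\nu_j/12}\sum_a|v_{j,a}|^2\omega^a.$$

The three terms are $(-\frac13,-\frac13,-\frac13)$ for $\mathbf 3_T$ and $(-\frac12,-\frac12,0)$ for $\mathbf 3_O$. In both cases $\det\rho(S)=1$. A matrix in ${\rm SU}(3)$ with trace $-1$ has characteristic polynomial $(x-1)(x+1)^2$, so $\rho(S)^2=1$.

For both doublets the trace vanishes. Hence $\rho(S)^2=-\det\rho(S)$, which is $-1$ for $\mathbf 2_T$ and $+1$ for $\mathbf 2_D$.

Finally, $T$ has order 3 in $\mathbf 3_T$ and $\mathbf 2_T$, order 4 in $\mathbf 3_O\otimes\chi^4$, and order 2 in $\mathbf 2_D\otimes\chi^4$. By the standard presentations, these are representations of $T'$, $S_4$ and $S_3$ respectively. Since $\chi=\chi^4\chi^9$ is a product of characters of levels 3 and 4, all assignments in table 2 have level dividing 12.

## Appendix B. Evaluation of the functions $f_r$

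Expanding the logarithm gives $\ln t_j=z_0+\omega^jz+\omega^{2j}z'$, where $z_0$ does not depend on $j$ and

$$z=n\bar w+\tfrac12w^2,\qquad z'=w+\tfrac12n\bar w^2.$$

The terms omitted from $z$ and $z'$ are below $10^{-8}$ for all weights used. Consequently

$$X_n=e^{(\omega^2-1)z+(\omega-1)z'},\qquad Z_n=e^{(\omega-1)z+(\omega^2-1)z'},\qquad f_r=\tfrac13t_0\big(1+\omega^rX_n+\omega^{-r}Z_n\big). \tag{B.1}$$

For $n=3288$ one has $z=3.349025+2.774282i$ and $z'=0.001554+0.001982i$. This gives $\ln X=-2.62499-7.06339i$ and $\ln Z=-7.42675-1.26540i$. The other values at the point (4.3) are listed below. For $n=11$ and $19$ the series (3.1) is more convenient than Eq. (B.1).

| $n$ | $X_n$ | $Z_n$ |
|---|---|---|
| 205 | $0.76817-0.36012i$ | $0.62610-0.04927i$ |
| 282 | $0.65674-0.45301i$ | $0.52472-0.05699i$ |
| 367 | $0.52657-0.52772i$ | $0.43131-0.06118i$ |
| 443 | $0.40823-0.57063i$ | $0.36163-0.06214i$ |

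| $n$ | $A_n$ | $B_n$ |
|---|---|---|
| 11 | $0.014548-0.000002i$ | $-0.000524-0.001158i$ |
| 19 | $0.025129-0.000002i$ | $-0.000307-0.001158i$ |
| 282 | $0.374060-0.002150i$ | $0.069394-0.001641i$ |
| 367 | $0.488557-0.006210i$ | $0.118382-0.002972i$ |
| 443 | $0.592588-0.013339i$ | $0.173699-0.005860i$ |
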